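\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{problem}{\sc Problem}[section]
\newtheorem{obs}{\sc Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\om}{^{[\omega]}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Boas--Buck polynomials with finite recurrences]{Boas--Buck polynomials with recurrence relations of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of polynomials is of Boas--Buck type if it has a generating function $A(t)B(xC(t))$. The question of which such sequences are $d$-orthogonal has been studied for prescribed $B$ and for linear $C$. We answer it for every $d$ and every nonlinear $C$, with $A$, $B$, and $C$ unknown formal power series. There are four types of solutions. Two are given by rational functions and quotients of gamma functions, the third is governed by Belyi functions of weighted plane trees, and the fourth by Schwarz--Christoffel integrals. In all cases $B$ is a finite sum of generalized hypergeometric series. We also answer the corresponding question for Sheffer sequences relative to the Askey--Wilson operator.
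\end{abstract}
\maketitle

\section{Introduction}

By his own account (see \cite{BK}), Meixner arrived at the polynomials that bear his name after he and Bochner had found that the Hermite polynomials are the only orthogonal Appell sequence. He widened the question, and in 1934 determined the orthogonal polynomials generated by $A(t)e^{xC(t)}$ (see \cite{Me}). In 1956 Boas and Buck \cite{BB} replaced the exponential by an arbitrary series:
\begin{equation}\label{gf}
\sum_{n\ge0}p_n(x)t^n=A(t)B(xC(t)),\qquad B(z)=\sum_{k\ge0}\beta_kz^k,
\end{equation}
where $C(0)=0$, while $A(0)$, $C'(0)$, and all the $\beta_k$ are nonzero. Many sequences of this form, such as those of Gould--Hopper and Humbert, are not orthogonal, but still satisfy a recurrence relation of bounded length,
\begin{equation}\label{rec}
x\,p_n=\sum_{j=-d}^{1}c_{n,j}\,p_{n+j}\qquad(n\ge0;\ p_{-1}=p_{-2}=\cdots=0).
\end{equation}
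When $d\geq1$ and $c_{n,-d}\ne0$ for all $n\ge d$, the sequence is called $d$-orthogonal. By the work of Van Iseghem \cite{VI} and Maroni \cite{Ma}, this amounts to orthogonality with respect to $d$ linear forms. Meixner's question thus takes the following general shape.

\begin{problem}\label{prob}
For each $d$, determine the series $A$, $B$, and $C$ for which the sequence \eqref{gf} is $d$-orthogonal.
\end{problem}

The answers in the literature fix one of the unknowns. For $d=1$, Chihara \cite{Ch} settled the Brenke case $C(t)=t$, and the case $B(z)=(1-z)^{-\lambda}$ was studied by Al-Salam and Verma \cite{AV} and by Demni \cite{De}. Anshelevich \cite{An}, who reviews these results, described the general Boas--Buck question as ``wide open''. For arbitrary $d$, Douak \cite{Do} treated Appell sequences, Ben Cheikh and Gam \cite{BG} the case $B(z)=e^z$, and Ben Cheikh and Ben Romdhane \cite{BR} the case $B(z)=1/(1-z)$. Chaggara and Gahami \cite{CG} classified the Brenke sequences with $d=2$. (Recurrences of arbitrary length for eigenfunctions of differential operators, which is a different question, are studied in \cite{Ca}.)

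Here we solve Problem \ref{prob} for all $d$ at once whenever $C$ is not linear. The Brenke case is not considered. The passage to the dual basis follows Castillo and Mbouna's characterization of semiclassical orthogonal polynomials \cite[Theorem 3.1]{CM}, which builds on Maroni's calculus of linear forms. They transpose a relation of bounded length to the dual basis, and they determine its extreme coefficient from a linear difference equation. We do the same with \eqref{rec}, whose extreme coefficient $c_{n,1}=\beta_n/\beta_{n+1}$ determines $B$. In our case there are infinitely many difference equations, and they depend on the unknown $A$ and $C$. We solve them by asking whether the generating function of the extreme coefficient is rational. If it is not, a Frobenius series at infinity determines the form of $A$ and $C$. If it is, the transposed recurrence is a sum of differential operators composed with rotations, and these can be analyzed at their singular points.

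Section \ref{S2} sets up the difference equations. The classification is proved in Section \ref{S3}. In Section \ref{S4} we write out several of the resulting families, among them those attached to trees, which need $d\ge2$ as soon as the tree has two edges. Section \ref{S5} deals with the Askey--Wilson operator.

\section{Preliminary results}\label{S2}

Let $\NN=\{0,1,\dots\}$. We denote by $\PP$ the space of complex polynomials, by $\PP_n$ the subspace of those of degree at most $n$, and by $\PP^*$ the dual of $\PP$. We write $\theta=t\,\mathrm{d}/\mathrm{d}t$ and $F\om(t)=F(\omega t)$. Normalize $A(0)=C'(0)=\beta_0=1$, and put
\[
Y=\frac tC,\qquad h=\frac{C}{\theta C}=\frac{Y}{Y-\theta Y},\qquad \rho_0=0,\qquad \rho_k=\frac{\beta_{k-1}}{\beta_k}\quad(k\ge1).
\]
To give $B$ is the same as to give the nonzero numbers $\rho_1,\rho_2,\dots$. Until Section \ref{S5} we assume that $C$ is not linear, that is, $Y\ne1$. Then
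\[
G=\{\omega\in\CC\setminus\{0\}: Y\om=Y\}
\]
is a finite group of roots of unity, and it also fixes $h$. For $k\in\CC$ set $C^k=t^kY^{-k}$, so that $h\theta\,C^k=kC^k$. Given a function $r$, the operators $r(\theta)$ and $r(h\theta)$ act termwise, multiplying $t^k$ and $C^k$, respectively, by $r(k)$. We also use $\Theta=h(\theta-\theta A/A)$, for which $r(\Theta)=A\,r(h\theta)A^{-1}$.

Identify $\mathbf{u}\in\PP^*$ with the series
\[
\sum_{n\ge0}\langle\mathbf{u},p_n\rangle t^n=\sum_{k\ge0}\beta_k\langle\mathbf{u},x^k\rangle AC^k.
\]
The dual basis $(\mathbf{a}_n)_{n\geq0}$ of $(p_n)_{n\geq0}$ becomes $(t^n)_{n\geq0}$, and $\mathbf{u}\mapsto x\mathbf{u}$ becomes the operator $T:AC^k\mapsto\rho_kAC^{k-1}$. Set
\begin{equation}\label{M}
M=tT=Y\rho(\Theta),\qquad\text{so that}\qquad Mt^n=\sum_{m\geq0}\langle\mathbf{a}_n,xp_m\rangle\,t^{m+1}.
\end{equation}
With $D=d+1$, relation \eqref{rec} says that $Mt^n\in t^n\PP_D$ for all $n\in\NN$. The sequence is $d$-orthogonal exactly when $\deg Mt^n=n+D$ for all $n\in\NN$. In that case $A$ is not a polynomial, because $MA=0$.

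Define polynomials $u_i$ and $v_i$ by
\[
\sum_{i\ge0}u_i(k)t^i=\frac{Y^k}{hA},\qquad \sum_{i\ge0}v_i(k)t^i=AY^{1-k}.
\]
Taking the residue of $t^nA^{-1}C^{-k-1}C'$ at the origin gives
\begin{equation}\label{lag}
t^n=\sum_{i\ge0}u_i(n+i)\,AC^{n+i}.
\end{equation}
After division by $t^n$ all coefficients are polynomials in $n$, so \eqref{lag} holds for every $n\in\CC$. Therefore \eqref{rec} is equivalent to the linear difference equations
\begin{equation}\label{sys}
\sum_{i=0}^{j}u_i(n+i)\,v_{j-i}(n+i)\,\rho_{n+i}=0\qquad(j>D,\ n\in\NN).
\end{equation}

For $\omega\in G$ and $r$ meromorphic in $\CC$, put $L_{\omega,r}=AY\,r(h\theta)\,(A\om)^{-1}$. From \eqref{lag},
\begin{equation}\label{L}
t^{-n}L_{\omega,r}\,t^n=\sum_{i\ge0}\omega^i\,r(n+i)\,u_i(n+i)\,t^iAY^{1-n-i}.
\end{equation}

\begin{definition}
The pair $(\omega,r)$ is admissible if the coefficient of $t^j$ in \eqref{L} vanishes identically in $n$ for all large $j$.
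\end{definition}

\begin{lemma}\label{split}
Assume \eqref{rec}. Suppose that $\rho_k=\sum_\omega\omega^kr_\omega(k)$ for large $k$, where $\omega$ runs over finitely many nonzero numbers and the $r_\omega$ are nonzero rational functions. Then each $\omega$ lies in $G$ and each $(\omega,r_\omega)$ is admissible.
\end{lemma}

\begin{proof}
For large $n$ the left side of \eqref{sys} is $\sum_\omega\omega^ne_{\omega,j}(n)$, where the rational function $e_{\omega,j}$ is the coefficient of $t^j$ on the right side of \eqref{L} with $r=r_\omega$. Hence $e_{\omega,j}=0$ for $j>D$, and it remains to show that $\omega\in G$.

Define $\psi$ by $C\circ\psi=\omega C$. The operator $SF=A\cdot(F/A)\circ\psi$ multiplies $AC^k$ by $\omega^k$, so for large $n$
\[
Yr_\omega(\Theta)S\,t^n=(\omega t)^n\sum_{j\le D}e_{\omega,j}(n)t^j.
\]
Write $r_\omega=P/Q$ with $P,Q\in\PP$, divide by $Y$, and apply the differential operator $Q(\Theta)$. We get $\psi^n\ell_1(n)=(\omega t)^n\ell_2(n)$, where $\ell_1\neq0$ and $\ell_2$ are rational functions of $n$ over the field $\CC((t))$. Thus $\ell=\ell_2/\ell_1$ satisfies $\ell(n+1)/\ell(n)=\psi/(\omega t)$ identically. Comparing leading coefficients in $n$ gives $\psi=\omega t$.
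\end{proof}

The next lemma takes care of the initial values.

\begin{lemma}\label{init}
Let $(\omega,r_\omega)$, $\omega\in G$, be admissible pairs such that
\begin{equation}\label{rho}
\rho_k=\sum_{\omega\in G}\omega^kr_\omega(k)
\end{equation}
for large $k$. If some $r_\omega$ has poles, assume that $Y$ is algebraic and that each pole $\kappa$ is simple and satisfies $AY^{1-\kappa}\in\PP$. The following conditions together imply \eqref{rec} for some $d$, and they are necessary for it when $A\notin\PP$:
\begin{itemize}
\item[(a)] the $r_\omega$ are finite at the positive integers and \eqref{rho} holds for all $k\ge1$;
\item[(b)] $r=\sum_\omega r_\omega$ is finite at $0$, and $r(0)=0$ unless $AY\in\PP$.
\end{itemize}
Under these conditions,
\begin{equation}\label{coef}
Mt^n=\sum_\omega\omega^nL_{\omega,r_\omega}t^n\quad(n\ge1),\qquad M1=\lim_{n\to0}\sum_\omega t^{-n}L_{\omega,r_\omega}t^n-r(0)AY.
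\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{rec} and $A\notin\PP$. Since $T$ preserves $\PP$ and $T^k(AC^k)$ is a nonzero multiple of $A$, no $AC^k$ with $k\in\NN$ is a polynomial. Hence no positive integer is a pole of any $r_\omega$. Suppose that $k\ge1$ is the largest index at which \eqref{rho} fails. Then the polynomial $Mt^k-\sum_\omega\omega^kL_{\omega,r_\omega}t^k$ is a nonzero multiple of $tAC^{k-1}$, a contradiction. So (a) is necessary.

Now assume (a). The first formula in \eqref{coef} follows from \eqref{L}. Hence \eqref{rec} holds for some $d$ if and only if $M1\in\PP$. Write $r(n)=b_{-1}/n+b_0+O(n)$. By \eqref{L}, the constant term at $n=0$ of $\sum_\omega t^{-n}L_{\omega,r_\omega}t^n$ is
\[
M1+AY(b_0-b_{-1}\log Y),
\]
and it is a polynomial by admissibility. If $b_{-1}\ne0$, then $AY\in\PP$ and $\log Y$ is not rational, so $M1\notin\PP$. If $b_{-1}=0$, then $M1\in\PP$ if and only if $b_0AY\in\PP$.
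\end{proof}

The operators $L_{\omega,r}$ that we shall meet have closed forms.

\begin{lemma}\label{fact}
Let $\omega\in G$.
\begin{itemize}
\item[i)] Let $r(k)=1/(k-\kappa)$, $f=AY^{1-\kappa}$, and $g=(Y-\theta Y)/f$. Then $L_{\omega,r}=f\,(\theta-\kappa)^{-1}g\om$.
\item[ii)] Let $Y^e=1-ct^e$, so that $h=Y^e$. Let $A=fh^\lambda$, $g=h^m/f$, and
\[
\varphi_{\lambda,m}(k)=\frac{\Gamma((k-1)/e-\lambda)}{\Gamma(k/e-\lambda-m)}.
\]
Then $L_{\omega,\varphi_{\lambda,m}}=f\,\varphi_{\lambda,m}(\theta)\,g\om$.
\item[iii)] Let $r(k)=\prod_{i=0}^{\sigma-1}(k-\kappa_i)$. Then $L_{\omega,r}=\pi\,\Lambda_{\sigma-1}\cdots\Lambda_0$, where
\[
\pi=\frac{AYh^\sigma}{A\om},\qquad \Lambda_i=\theta-\frac{\theta A\om}{A\om}+i\,\frac{\theta h}{h}-\frac{\kappa_i}{h}.
\]
If $\kappa_i=i/\sigma-\kappa$, $U=AY^\kappa$, and $V=Yh^\sigma$, then
\begin{equation}\label{flat}
\pi=\frac{UV}{U\om},\qquad\Lambda_i=\theta+\kappa-\frac{\theta U\om}{U\om}-\frac i\sigma\Big(1-\frac{\theta V}{V}\Big).
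\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In each case we check that the right side sends $A\om C^k$ to $r(k)AYC^k$. For i), use $g\om A\om=Y^\kappa/h$ and $(\theta-\kappa)(Y^\kappa C^k)=(k-\kappa)Y^\kappa C^k/h$. For ii), use $g\om A\om=h^{\lambda+m}$ and the identity
\[
\varphi_{\lambda,m}(\theta)\big(t^kh^{\lambda+m-k/e}\big)=\varphi_{\lambda,m}(k)\,t^kh^{\lambda-(k-1)/e},
\]
which follows from the binomial series. For iii), $\Lambda_i$ sends $A\om h^{-i}C^k$ to $(k-\kappa_i)A\om h^{-i-1}C^k$. Finally, \eqref{flat} follows from $\theta Y/Y=1-1/h$.
\end{proof}

One more definition is needed to state the classification.

\begin{definition}\label{comp}
Let $\pi\in\PP\setminus\{0\}$, $\sigma\in\NN$, $E\subset\CC$, and $\tau\neq0$, and let $F'/F$ be rational. We say that $(\pi,F)$ is $\sigma$-compatible with $E$ at $\tau$ in either of two cases:
\begin{itemize}
\item $F'/F$ has a pole of order $\ell\ge2$ at $\tau$, and $\ord_\tau\pi\ge\ell\sigma$;
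\item $F'/F$ has at most a simple pole at $\tau$, with residue $a$, and $a+E$ contains every integer $j$ with $0\le j<\sigma-\ord_\tau\pi$.
\end{itemize}
\end{definition}

\section{Characterization theorems}\label{S3}

\begin{theorem}\label{main}
Let $(p_n)_{n\geq0}$ be given by \eqref{gf}, where $C$ is not linear and $A$ is not a polynomial. Then \eqref{rec} holds for some $d$ if and only if there are functions $r_\omega$, $\omega\in G$, which satisfy conditions {\rm(a)} and {\rm(b)} of Lemma \ref{init} and for which one of the following holds.

\smallskip\noindent{\rm(I)} $Y$ is a polynomial, $A=fY^\lambda$ with $f\in\PP$ and $\lambda\in\CC$, and
\[
r_\omega(k)=b_\omega+\sum_{\kappa\in K}\frac{b_{\omega,\kappa}}{k-\kappa}.
\]
Here $K$ is the finite set of those $\kappa$ for which $AY^{1-\kappa}$ is a polynomial dividing $Y-\theta Y$, and $b_\omega=0$ unless $AY/A\om\in\PP$.

\smallskip\noindent{\rm(II)} $Y^e=h=1-ct^e$ for an integer $e\geq1$, and $A=fh^\lambda$, where $\lambda\in\CC$ and $f\in\PP$ divides a power of $h$ but is not divisible by $h$. Each $r_\omega$ is a polynomial multiple of $\varphi_{\lambda,m}$, where $m$ is the least integer such that $f$ divides $h^m$.

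\smallskip\noindent{\rm(III)} $h$ is a polynomial with simple zeros, $A'/A$ is a rational function whose finite poles are zeros of $h$, and the $r_\omega$ are polynomials. If $r_\omega\ne0$ has degree $\sigma$, then $\pi=AYh^\sigma/A\om$ is a polynomial, and at each zero $\tau$ of $h$ the pair $(\pi,A\om)$ is $\sigma$-compatible with
\[
\big\{\kappa/(\tau h'(\tau)) : r_\omega(\kappa)=0\big\}.
\]

\smallskip\noindent{\rm(IV)} There are an integer $\sigma\ge1$, a number $\kappa$, a series $U$ with $U'/U$ rational, and a finite product $V=\prod_\tau(1-t/\tau)^{\mu_\tau}$ with rational $\mu_\tau\geq0$, such that
\begin{equation}\label{SC}
C=\Big(\frac1\sigma\int_0^ts^{1/\sigma-1}V(s)^{-1/\sigma}\,\mathrm{d}s\Big)^{\sigma},
\end{equation}
\[
A=U\,(C/t)^\kappa,\qquad r_\omega(k)=b_\omega\prod_{i=0}^{\sigma-1}\Big(k+\kappa-\frac i\sigma\Big).
\]
If $b_\omega\ne0$, then $\pi=UV/U\om$ is a polynomial, and at each $\tau\ne0$ the pair $(\pi,U\om)$ is $\sigma$-compatible with $\{i(1-\mu_\tau/\sigma):0\le i<\sigma\}$. If moreover $\mu_\tau=2\sigma$ and $\ord_\tau\pi\le\sigma-2$, the integrand in \eqref{SC} has residue zero at $\tau$.
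\end{theorem}

\begin{proof}
{\em Step 1: sufficiency.} By Lemma \ref{init}, we only have to show that the pairs $(\omega,r_\omega)$ are admissible and have poles of the permitted kind. In case (I) this follows from Lemma \ref{fact} i) and $L_{\omega,1}=AY/A\om$.

In case (II), the pair $(\omega,\varphi_{\lambda,m})$ is admissible by Lemma \ref{fact} ii). Multiplying $r$ by $k$ composes $L_{\omega,r}$ on the right with $h(\theta-\theta A\om/A\om)$, which has polynomial coefficients. So polynomial multiples are admissible too. The poles are simple and of the form $\kappa=1+e(\lambda-j)$ with $j\in\NN$, and there $AY^{1-\kappa}=fh^j$.

In cases (III) and (IV) we prove more:
\begin{quote}
$(*)$ If $A$, $C$, and $r_\omega\neq0$ have the stated form, then $(\omega,r_\omega)$ is admissible if and only if the stated conditions involving $\pi$ hold.
\end{quote}
Take $r_\omega$ monic. By Lemma \ref{fact} iii), $L=L_{\omega,r_\omega}$ equals $\sum_i\pi_i\theta^{\sigma-i}$, where the $\pi_i$ are power series, $\pi_0=\pi$, and the quotients $\pi_i/\pi$ are rational. The pair is admissible if and only if all the $\pi_i$ are polynomials. We may therefore assume $\pi\in\PP$. Admissibility then means that, for each $\tau\neq0$, $L$ preserves the ring $\OO$ of holomorphic germs at $\tau$. In case (III) this is automatic when $h(\tau)\ne0$.

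At the remaining points use the coordinate $w=\log(t/\tau)$, in which $\theta=\mathrm{d}/\mathrm{d}w$. Let $F=A\om$ in case (III) and $F=U\om$ in case (IV). If $F'/F$ has a pole of order $\ell\ge2$, then $\Lambda_{\sigma-1}\cdots\Lambda_0$ maps $\OO$ into $w^{-\ell\sigma}\OO$, and it maps $1$ to a function with a pole of order exactly $\ell\sigma$. This gives the first case of Definition \ref{comp}.

Otherwise let $a$ be the residue of $F'/F$ at $\tau$. Then
\[
\Lambda_i=\frac{\mathrm{d}}{\mathrm{d}w}+\frac{i-a-\varepsilon_i}{w}+O(1),
\]
where $\varepsilon_i=\kappa_i/(\tau h'(\tau))$ in case (III), and $\varepsilon_i=i\varepsilon$ with $\varepsilon=1-\mu_\tau/\sigma$ in case (IV). Put $\nu=\sigma-\ord_\tau\pi$. Then $L$ maps $w^j\OO$ into $w^{j-\nu}\OO$, and the coefficient of $w^{j-\nu}$ in $Lw^j$ is a nonzero multiple of $\prod_i(j-a-\varepsilon_i)$. Hence compatibility is necessary, and it is sufficient if $\nu\le1$. It is also sufficient if, for each $0\le j<\nu$, $L$ annihilates a germ of order exactly $j$. In case (III) the functions $A\om C^{\kappa_i}$, of order $a+\varepsilon_i$, supply such germs.

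Consider case (IV) with $\nu\ge2$. Compatibility puts $0$ and $1$ among the numbers $a+i\varepsilon$, so $1/\varepsilon$ is an integer. Set $W=t^{-\kappa}U\om$ and $z=(t/V)^{1/\sigma}$, and let $\theta y=z$. By \eqref{flat}, $\Lambda_i=Wz^i\,\theta\,z^{-i}W^{-1}$, whence
\[
L=\pi z^\sigma W\,(\mathrm{d}/\mathrm{d}y)^\sigma\,W^{-1}.
\]
Now $z$ is $w^{\varepsilon-1}$ times a unit. Unless $\varepsilon=-1$ and $z$ has a nonzero residue, we can choose $y$ to be $w^\varepsilon$ times a unit, and the functions $Wy^i$ supply the required germs.

In the excluded case, $a$ is an integer with $1\le a\le\sigma-1$, and $\theta z/z=-2/w+b+O(w)$ with $b\ne0$. After conjugation by the unit $W/w^a$,
\[
\Lambda_i=\frac{\mathrm{d}}{\mathrm{d}w}+\frac{2i-a}{w}-ib+O(w).
\]
The coefficient of $w^{1-\sigma}$ in $\Lambda_{\sigma-1}\cdots\Lambda_01$ is then
\[
-b\sum_{l=0}^{\sigma-1}l\prod_{0\le i<l}(i-a)\prod_{l<i<\sigma}(i+1-a)=(-1)^{a+1}b\,a!\,(\sigma-a)!\neq0,
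\]
since only $l=a-1$ and $l=a$ contribute. As $\nu\geq2$, $L$ does not preserve $\OO$. This proves $(*)$.

\smallskip
For the necessity, assume \eqref{rec} and set $R(\xi)=\sum_{k\geq0}\rho_k\xi^k$. By Step 1 and Lemma \ref{init}, it is enough to obtain \eqref{rho} for large $k$ with data of one of the four types.

\smallskip
{\em Step 2: $R$ is not rational.} Let $\vartheta=\xi\,\mathrm{d}/\mathrm{d}\xi$ and
\[
\mathcal{E}_j=\sum_{i=0}^j\xi^{-i}\,(u_iv_{j-i})(\vartheta).
\]
By \eqref{sys}, $\mathcal{E}_jR$ is a Laurent polynomial for $j>D$. The operators in $\CC(\xi)[\vartheta]$ that send $R$ into $\CC(\xi)$ thus form a nonzero proper left ideal. Its monic generator $\mathcal{L}$ has positive order and is a right factor of every $\mathcal{E}_j$ with $j>D$.

Let $s$ be the order of $Y-1$ at the origin. The degrees of $u_i$ and $v_i$ are at most $i/s$, with equality when $s$ divides $i$. So if $s$ divides $j$, all terms of $\mathcal{E}_j$ have degree at most $j/s$ in $\vartheta$, and the terms $i=0$ and $i=j$ attain this degree. Therefore $0$ and $\infty$ are at worst regular singular points of $\mathcal{E}_j$, and hence of $\mathcal{L}$. In particular $\mathcal{L}$ has Frobenius solutions
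\begin{equation}\label{frob}
\xi^{\kappa_*}(1+O(\xi))\qquad\text{and}\qquad \xi^{\kappa}\sum_{m\ge0}\gamma_m\xi^{-m}\quad(\gamma_0=1).
\end{equation}
Both are annihilated by all $\mathcal{E}_j$ with $j>D$. For the first, the coefficient of $\xi^{\kappa_*-j}$ gives $u_j(\kappa_*)=0$, that is,
\begin{equation}\label{asc}
Y^{\kappa_*}/(hA)\in\PP.
\end{equation}
For the second, put $f=AY^{1-\kappa}$ and $Z=Y/t$. The coefficients of $\xi^{\kappa-i}$ give
\begin{equation}\label{desc}
t^if\,F_i(Z)\in\PP_D,\qquad F_i(Z)=\sum_{m=0}^i\gamma_m\,u_{i-m}(\kappa-m)Z^m\qquad(i\in\NN).
\end{equation}
Taking $i=0$ shows that $f\in\PP_D$. Let $\Sigma=\{m:\gamma_m\ne0\}$.

We claim that if $\Sigma$ is finite, then $Y\in\PP$, $\Sigma=\{0\}$, and $\kappa\in K$. Let $m_0=\max\Sigma$. The polynomial in \eqref{desc} vanishes to order at least $i-m_0$ at the origin, so $F_i=0$ for $i>m_0+D$. Thus, for $m\in\Sigma$, we have $u_l(\kappa-m)=0$ for all large $l$. This says that $gY^{-m}\in\PP$, where $g=(Y-\theta Y)/f$. With $m=0$ we get $Y-\theta Y=fg\in\PP$, so $Y\in\PP$ and $\kappa\in K$. A nonconstant polynomial $Y$ with $Y(0)=1$ does not divide $Y-\theta Y$. Hence $m_0=0$.

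We also claim that if $\Sigma$ is infinite, then $Y^e=1-ct^e$, where $e=\gcd\Sigma$. Induction on $m\in\Sigma$, using \eqref{desc} with $i=m$, gives $fY^m\in\PP_{D+m}$. Hence $Y^e$ is rational and, $m$ being unbounded, $Y^e\in\PP_e$. So $X=Z^e$ is a monic polynomial of degree $e$ in $\eta=1/t$. For $m\in\Sigma$ we have $F_m(Z)=Q_m(X)$ with $Q_m\in\PP\setminus\{0\}$. By \eqref{desc}, $Q_m(X(\eta))$ vanishes to order at least $m-D$ at $\eta=0$, and to order at most $D$ at any other point. The first fact shows that $X(0)$ is a zero of $Q_m$ of multiplicity at least $(m-D)/e$. For large $m$, the second then shows that $X(\eta)-X(0)$ vanishes only at $\eta=0$. Hence $X=\eta^e-c$, as claimed.

There are now two possibilities.

\smallskip
{\em Step 2a: $Y$ is not of the form $(1-ct^e)^{1/e}$.} By the two claims, $Y$ is a polynomial of degree at least $2$, $A=fY^{\kappa-1}$, and every solution of $\mathcal{L}$ of the second form in \eqref{frob} is a monomial $\xi^\kappa$ with $\kappa\in K$.

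Suppose that some solution of $\mathcal{L}$ at infinity involves logarithms. Then there is a solution $\xi^\kappa\log\xi+H$ with $\kappa\in K$ and $H\in\xi^\kappa\CC((1/\xi))$. Put $f=AY^{1-\kappa}$ and apply the $\mathcal{E}_j$. If the top exponent of $H$ is $\kappa+l$ with $l\ge1$, we get $v_j(\kappa+l)=0$ for $j>D$. Then $Y$ divides $f$, and hence $Y-\theta Y$, which is impossible. Otherwise the coefficient of $\xi^\kappa$ gives $v_j'(\kappa)=0$ for $j>D$. Then $f\log Y\in\PP$, which is also impossible.

Consequently $\mathcal{L}=\prod(\vartheta-\kappa)$, with $\kappa$ running over a subset of $K$. Since $\mathcal{L}R$ is rational, $\rho_k=\sum_\omega\omega^kr_\omega(k)$ for large $k$, where the $r_\omega$ are rational with simple poles lying in $K$. By Lemma \ref{split} and Lemma \ref{fact} i), each $\omega$ lies in $G$ and forms an admissible pair with the polynomial part of $r_\omega$. If this part is nonzero and has degree $\sigma$, then $\pi=AYh^\sigma/A\om$ is a polynomial. With $N$ the order of $\omega$, it follows that
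\begin{equation}\label{norm}
(Yh^\sigma)^N=\prod_{l=0}^{N-1}\pi(\omega^lt)\in\PP.
\end{equation}
The polynomial $Y-\theta Y$ has the same degree as $Y$, and it vanishes to lower order than $Y$ at each zero of $Y$. So $h$ has a pole at a point where $Y\ne0$, and \eqref{norm} forces $\sigma=0$. We are in case (I).

\smallskip
{\em Step 2b: $Y^e=h=1-ct^e$.} The product of the polynomial \eqref{asc} and the polynomial $AY^{1-\kappa}$ is a power of $h$. Hence $A=fh^\lambda$, with $f$ and $m$ now as in (II). Call an operator \emph{banded} if, for some $D'$, it maps $t^n$ into $t^n\PP_{D'}$ for all large $n$. Write $M_F=FY\rho(h\theta)F^{-1}$, so that $M=M_A$.

Suppose first that $f=1$; we shall use only that $M_A$ is banded. Put $\chi_k=\rho_k/\varphi_{\lambda,0}(k)$ for large $k$. By Lemma \ref{fact} ii), $Mt^n=\varphi_{\lambda,0}(\theta)\chi(\Theta)t^n$ for large $n$, so $\chi(\Theta)t^n\in t^n\CC[t^e]$. Fix such an $n>e|\lambda|$. Since $\Theta t^k=kt^k-c(k-e\lambda)t^{k+e}$, there is $Q\in\PP$ with $\chi(\Theta)t^n=Q(\Theta)t^n$. In \eqref{lag},
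\[
u_{ej}(n+ej)=(-c)^j\,(n/e-\lambda)_j/j!\ne0\qquad(j\in\NN),
\]
so $\chi_k=Q(k)$ on $n+e\NN$. Thus $\rho_k/\varphi_{\lambda,0}(k)$ is eventually a polynomial on each residue class modulo $e$.

In general, put $g=h^m/f$. The group $G$ permutes the zeros of $h$ transitively, and each of $f$ and $g$ is nonzero at one of them. Hence the polynomials $f\om$, $\omega\in G$, generate the unit ideal of $\PP$, and so do the $g\om$. Each $M_{A\om}$ is conjugate to $M$ by a rotation, and so is banded. The identities
\[
f\om M_{h^\lambda}=M_{A\om}\,f\om,\qquad M_{h^{\lambda+m}}\,g\om=g\om M_{A\om}
\]
now show that $M_{h^\lambda}$ and $M_{h^{\lambda+m}}$ are banded. By the previous paragraph, on each residue class we eventually have $\rho=Q_0\varphi_{\lambda,0}=Q_1\varphi_{\lambda+m,0}$ with $Q_0,Q_1\in\PP$. With $\zeta=k/e-\lambda-m$, this reads
\[
Q_0(k)\,(\zeta-1/e)_m=Q_1(k)\,(\zeta)_m.
\]
The two Pochhammer symbols are coprime if $e\ge2$, and $m=0$ if $e=1$. So $(\zeta)_m$ divides $Q_0$. Since $(\zeta)_m\varphi_{\lambda,0}=\varphi_{\lambda,m}$ and $G$ consists of all $e$th roots of unity, we are in case (II).

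\smallskip
{\em Step 3: $R$ is rational.} By Lemma \ref{split}, \eqref{rho} holds for large $k$ with admissible pairs and polynomial $r_\omega$. As above, each nonzero $r_\omega$ yields \eqref{norm} with $\sigma=\deg r_\omega$.

Suppose that all the $r_\omega$ are constant. By Lemma \ref{init}, $\sum_\omega r_\omega=\rho_{|G|}\ne0$, and so $f=AY\in\PP$. For $r_\omega\neq0$, $\pi=fY/f\om$ is a polynomial. Hence $Y$ is rational, and it is a polynomial by \eqref{norm}. We are in case (I).

Otherwise fix $\omega$ with $\sigma=\deg r_\omega\ge1$, and let $r$ be the monic multiple of $r_\omega$. Put $V=Yh^\sigma$. By \eqref{norm}, $V$ is a product as in (IV). Moreover, $\sigma\theta(C^{1/\sigma})=(t/V)^{1/\sigma}$, which is \eqref{SC}. Choose $\kappa$ so that $r$ and
\[
r^\flat(k)=\prod_{i=0}^{\sigma-1}(k+\kappa-i/\sigma)
\]
have the same coefficient of $k^{\sigma-1}$, and put $U=AY^\kappa$. The operators $L_{\omega,r}=\sum_i\pi_i\theta^{\sigma-i}$ and $L_{\omega,r^\flat}$ share their two leading coefficients. So \eqref{flat} gives
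\begin{equation}\label{sub}
\frac{\pi_1}{\pi}=\sigma\kappa-\sigma\frac{\theta U\om}{U\om}-\frac{\sigma-1}{2}\Big(1-\frac{\theta V}V\Big).
\end{equation}
Hence $U'/U$ is rational, and $L_{\omega,r^\flat}$ has rational coefficients.

Suppose that $h$ is transcendental over $\CC(t)$. If $r-r^\flat$ were nonzero, of degree $\sigma'$, the leading coefficient of $L_{\omega,r}-L_{\omega,r^\flat}$ would be both rational and a nonzero multiple of $\pi h^{\sigma'-\sigma}$. Hence $r=r^\flat$. By \eqref{norm}, all nonzero $r_\omega$ have the same degree, since otherwise $h$ would be algebraic. They also have the same $\kappa$, since $\theta U/U=\theta A/A+\kappa(1-1/h)$ is rational for at most one $\kappa$. By $(*)$, we are in case (IV).

Suppose finally that $h$ is algebraic. It satisfies
\[
\sigma\,\theta h=1+(\theta V/V-1)\,h,
\]
an equation whose coefficients are rational and invariant under $t\mapsto\omega t$. Averaging over the conjugates of $h$, and then over the powers of $\omega$, gives an invariant rational solution $h_0$. The invariant Laurent series $h-h_0$ is a constant multiple of $(V/t)^{1/\sigma}$. So it vanishes unless $\sigma=1$ and $\omega=1$, and in that case $V=\pi\in\PP$. Either way $h$ is rational, and by \eqref{norm} so is $Y^N$.

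Let $\tau\ne0$. If $\tau$ is a zero or a pole of $Y^N$, then $1/h=1-\theta Y/Y$ has a simple pole there. If it is not, both $1/h$ and $h^{N\sigma}=V^N/Y^N$ are holomorphic at $\tau$. Then $h$, $V^N$, and $\pi$ are finite and nonzero at $\tau$, and \eqref{sub} shows that $\theta A\om/A\om$ is holomorphic there. Thus $h$ is a polynomial with simple zeros, and the finite poles of the rational function $A'/A$ are among them. By $(*)$, we are in case (III).
\end{proof}

\begin{coro}
The $d$-orthogonal sequences of Boas--Buck type with nonlinear $C$ are exactly the sequences of Theorem \ref{main} for which the polynomial $Mt^n$, given by \eqref{coef} and Lemma \ref{fact}, has degree $n+d+1$ for every $n\in\NN$. For each of them, $A$ and $C$ converge near the origin, and
\[
B(z)=\sum_{i=0}^{|G|-1}\beta_i\,z^iB_i(z^{|G|}),
\]
where the $B_i$ are generalized hypergeometric series.
\end{coro}

\begin{proof}
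The first assertion follows from Theorem \ref{main} and the comments after \eqref{M}. Convergence is clear in each of the four cases. For the last assertion we need $\rho_{k+1}\cdots\rho_{k+|G|}$ to be rational in $k$ on each residue class modulo $|G|$. This is evident except in case (II). There $|G|=e$, and $\prod_{i=1}^e\varphi_{\lambda,m}(k+i)$ telescopes to a rational function.
\end{proof}

\begin{obs}
Apart from the residue condition, the requirements on $\pi$ in {\rm(III)} and {\rm(IV)} can be read off from principal parts. Write $U=e^Q\prod_\tau(1-t/\tau)^{a_\tau}$ with $Q$ rational. Then $\pi$ is a polynomial if and only if $Q\om=Q$ and every number $\mu_\tau+a_\tau-a_{\omega\tau}$ lies in $\NN$, and this number is $\ord_\tau\pi$. In case {\rm(III)} the same holds with $A$ in place of $U$ and $\mu_\tau=\sigma-1/(\tau h'(\tau))$.
\end{obs}

\section{Examples}\label{S4}

Case (I) contains the Humbert-type generating functions $(Y(t)-xt)^{-\lambda}$, for which $\rho_k=k/(k+\lambda-1)$. Case (II) with $e=1$ contains the familiar generating functions of the Laguerre polynomials in $xt/(1-t)$. We illustrate the other two cases. Note that Step 1 above did not use the hypothesis $A\notin\PP$.

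In case (III), \eqref{norm} shows that some power $C^N$ is rational. Since $C'/C=1/(th)$, it is finite and nonzero at infinity, and all its finite critical points are zeros or poles. Such functions are the Belyi functions of weighted plane trees, with the zeros and poles as vertices (see \cite{PZ}). Every tree with a vertex of weight one occurs.

\begin{proposition}\label{tree}
Let $C=t\prod_{\tau}(1-t/\tau)^{m_\tau}$, where the product is over $\delta\ge1$ distinct points and the $m_\tau$ are nonzero integers. Suppose that every finite critical point of $C$ is a zero or a pole. Let $A=\prod_\tau(1-t/\tau)^{a_\tau}$, where $a=\sum_\tau a_\tau\notin\NN$. Let $\rho_k=r(k)$, where $r$ is a polynomial of degree $\sigma$ with no zero at a positive integer, and
\[
r(0)=0,\qquad r\Big(\frac{j-a_\tau}{m_\tau}\Big)=0\quad\text{for all $\tau$ and all integers $0\le j<m_\tau$}.
\]
Then $(p_n)_{n\geq0}$ is $d$-orthogonal with $d=\sigma\delta$.
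\end{proposition}

\begin{proof}
Here $h=\prod_\tau(1-t/\tau)$, and $\pi=Yh^\sigma$ has order $\sigma-m_\tau\ge0$ at $\tau$. So (III) holds with $r_1=r$ and all other $r_\omega$ equal to zero. At infinity $Y\sim t/C(\infty)$ and $\theta A/A\to a$. By Lemma \ref{fact} iii), $Mt^n$ has degree at most $n+\sigma\delta+1$. The coefficient of that power is a nonzero constant times $\prod_{i=0}^{\sigma-1}(n-a+i\delta)$, which does not vanish.
\end{proof}

\begin{obs}
The trees with two edges give
\[
C=\frac{t(1-mt)^m}{(1-(m+1)t)^{m+1}},\qquad h=(1-mt)(1-(m+1)t)\qquad(m\geq1).
\]
For instance, if $-a-1\notin\NN$ and $a+b\notin\NN$, then
\[
(1-t)^a(1-2t)^b\,{}_0F_1\Big(-;a+1;\frac{xt(1-t)}{(1-2t)^2}\Big)
\]
generates a $4$-orthogonal sequence. In case {\rm(III)}, \eqref{norm} gives $\deg\pi=1+\sigma\deg h$, so $d\ge\sigma\deg h$. Thus, for $\sigma\geq1$, a tree with more than one edge requires $d\ge2$.
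\end{obs}

\begin{proposition}\label{poly}
Let $\sigma\geq1$, and let $V$ be a polynomial of degree $d+1\ge2$ with $V(0)=1$. To each zero $\tau$ of $V$, of multiplicity $\mu_\tau$, attach a number $a_\tau$. Assume that for each $\tau$ either $\mu_\tau\ge\sigma$, or there is a divisor $j$ of $\sigma$ with
\[
\mu_\tau=\sigma(1-1/j),\qquad -ja_\tau\in\{0,1,\dots,j-1\}.
\]
Let $y=C^{1/\sigma}$ be given by \eqref{SC}, and let $l\in\{0,\dots,\sigma-1\}$. Then
\[
t^{-l/\sigma}\prod_\tau(1-t/\tau)^{a_\tau}\sum_{k\ge0}\frac{l!\,x^k\,y^{\sigma k+l}}{(\sigma k+l)!}
\]
generates a $d$-orthogonal sequence if and only if $\sum_\tau a_\tau-(l+id)/\sigma\notin\NN$ for all $0\le i<\sigma$.
\end{proposition}

\begin{proof}
Take $\kappa=l/\sigma$, $U=\prod_\tau(1-t/\tau)^{a_\tau}$, $b_1=\sigma^\sigma$, and all other $b_\omega$ equal to zero. Then $\pi=V$ and $r_1(0)=0$. At a zero of the second kind, the numbers $a_\tau+i/j$, $0\leq i<\sigma$, include $0,\dots,\sigma/j-1$. So (IV) holds. Letting $t\to\infty$ in \eqref{flat} shows that $\deg Mt^n\le n+d+1$. The coefficient of $t^{n+d+1}$ is a nonzero constant times $\prod_{i=0}^{\sigma-1}\big(n-\sum_\tau a_\tau+(l+id)/\sigma\big)$.
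\end{proof}

\begin{obs}
For $\sigma=1$ these are Sheffer sequences. With $d=1$, generating functions of this kind are known for $\sigma=2$ from the Stieltjes--Carlitz polynomials \cite{Car}, and for $\sigma=3,4$ from birth and death processes \cite{GLRV,BV}.

Rotations produce further families. Let $\pi$ be any polynomial of degree $d+1\ge2$ with $\pi(0)=1$, and take
\[
A=\pi(-t)^{-1/2},\qquad B(z)=\cos z-\sin z,\qquad C=\int_0^t\frac{\mathrm{d}s}{\sqrt{\pi(s)\pi(-s)}}.
\]
Then $\rho_k=(-1)^kk$, and \eqref{flat} with $\omega=-1$ gives $Mt^n=(-t)^n(n\pi+\theta\pi/2)$. The sequence is therefore $d$-orthogonal.
\end{obs}

\section{Further results: the Askey--Wilson operator}\label{S5}

Fix $0<q<1$. For the Askey--Wilson operator, the role of $e^{xz}$ is played by the $q$-exponential $\mathcal{E}_q(x;z)$. It satisfies (see \cite[Chapter 14]{Is})
\[
(qz^2;q^2)_\infty\,\mathcal{E}_q(x;z)=\mathcal{G}(z),\qquad \mathcal{G}(z)=\sum_{n\ge0}\frac{q^{n^2/4}}{(q;q)_n}H_n(x|q)\,z^n,
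\]
where the continuous $q$-Hermite polynomials are defined by $H_0=1$ and $2xH_n=H_{n+1}+(1-q^n)H_{n-1}$. Meixner's question can be asked for this kernel too (compare the problems in \cite[Section 24.7]{Is}). Al-Salam \cite{Al} considered the orthogonal Appell case. Passing to the dual basis settles the general case.

\begin{theorem}
Let $\sum_np_n(x)t^n=A(t)\mathcal{E}_q(x;C(t))$, where $A(0)C'(0)\ne0$ and $C(0)=0$. If $(p_n)_{n\geq0}$ is $d$-orthogonal, then $d=1$, $C$ is linear, and up to normalization the sequence is $(H_n(x|q))_{n\geq0}$ or $(H_n(x|q^{-1}))_{n\geq0}$. Both sequences occur.
\end{theorem}

\begin{proof}
After changing $A$ and rescaling $t$, we may write the generating function as $A\,\mathcal{G}(C)$ with $A(0)=C'(0)=1$. The recurrence for $H_n$ gives
\[
2q^{-1/4}xz\,\mathcal{G}(z)=\mathcal{G}(q^{-1/2}z)-(1-z^2)\,\mathcal{G}(q^{1/2}z).
\]
Define $\psi_\pm=t\chi_\pm$ by $C\circ\psi_\pm=q^{\pm1/2}C$. The operator $M$ defined by the second formula in \eqref{M} then satisfies
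\[
2q^{-1/4}t^{-n}Mt^n=l_-\chi_-^n-l_+\chi_+^n,\qquad l_-=\frac{YA}{A\circ\psi_-},\qquad l_+=\frac{(1-C^2)YA}{A\circ\psi_+}.
\]
Each coefficient of $l_\pm\chi_\pm^n$ is $q^{\pm n/2}$ times a polynomial in $n$. So \eqref{rec} forces $l_\pm\chi_\pm^n\in\PP_{d+1}$ separately, for all $n$. The powers of $\chi_+$ are then linearly dependent over $\CC$, and $\chi_+$ is constant. Hence $C(q^{1/2}t)=q^{1/2}C(t)$, and $C=t$.

Put $f(t)=A(q^{1/2}t)/A(t)$. Both $l_-=f(q^{-1/2}t)$ and $l_+=(1-t^2)/f$ are polynomials, so $f$ is $1$, $1\pm t$, or $1-t^2$. Each choice arises from $A=\prod_{j\ge0}f(q^{j/2}t)^{-1}$. For $f=1\pm t$ we have $\deg Mt^n\le n+1$, which excludes $d$-orthogonality. For $f=1$ and $f=1-t^2$, the monic polynomials satisfy $xP_n=P_{n+1}+\frac14(1-q^{\pm n})P_{n-1}$, with the upper and the lower sign, respectively.
\end{proof}

\end{document}
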